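\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{hypothesis}[equation]{Hypothesis}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\S}{{\rm S}}
\newcommand{\U}{{\rm U}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
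\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

\title{Ideals in enveloping algebras of just infinite graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a positively graded complex Lie algebra which, like the positive Witt algebra $W_+$, is hereditarily just infinite.
We determine when $\U(L)$ has a nonzero two-sided ideal that is not pulled back from a finite-dimensional graded quotient of $L$.
We show that this happens if and only if, up to finite codimension, $L$ is a subalgebra of a loop algebra, a dense subalgebra of one of Cartan's simple Lie algebras of formal vector fields, or the derived algebra of the skew elements of a $*$-just infinite associative algebra.
No assumption is made on the growth of $L$.
In the course of the proof we show that the Lie algebra generated by finitely many homogeneous generators of a just infinite, non-PI graded algebra $B$ agrees in large degrees either with $[B,B]$ or with $[K,K]$, where $K$ is the space of skew elements of an involution.
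\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

Let $L=\bigoplus_{n\geq 1}L_n$ be a graded Lie algebra over $\CC$ with finite-dimensional components. We refer to the ideals $L_{\geq n}$ as the {\em tails} of $L$. Recall that $L$ is {\em just infinite} if it is infinite-dimensional and each nonzero graded ideal contains a tail, and {\em hereditarily just infinite} if all its graded subalgebras of finite codimension are just infinite. The basic example is the positive Witt algebra $W_+$, with basis $e_1,e_2,\dots$ and bracket $[e_i,e_j]=(j-i)e_{i+j}$.

The ideals of $\U(L)$ that contain a tail belong to the classical theory of finite-dimensional nilpotent Lie algebras \cite{Dix}. This paper determines when there are any other nonzero ideals.

For $W_+$ there are many, and Sierra and Walton \cite{SW} used one of them to prove that $\U(W_+)$ is not noetherian. Petukhov and Sierra \cite{PS1} began their systematic study. They conjectured that proper quotients of $\U(W_+)$ have finite Gelfand-Kirillov dimension (GK-dimension), and that two-sided ideals satisfy the ascending chain condition. The first conjecture was proved by Iyudu and Sierra \cite{IS}; see \cite{Pha,Pet} for recent work related to the second. There are now parallel results for the Virasoro algebra \cite{IS,PS2} and for affine and loop algebras \cite{BS,PS3}. Each of these papers begins with an explicit Lie algebra. We go in the opposite direction, and recover the structure of $L$ from the existence of a single ideal.

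\begin{definition}\label{def:types}
Let $L$ be hereditarily just infinite. We say that $L$ is of
\begin{itemize}
\item[(a)] {\em loop type} if a graded subalgebra of finite codimension in $L$ embeds, as a graded Lie algebra, in $\mf g\otimes\CC[t]$ for some finite-dimensional Lie algebra $\mf g$;
\item[(b)] {\em Cartan type} if a graded subalgebra of finite codimension in $L$ is isomorphic to a dense subalgebra of one of the simple Lie algebras $\widehat W_m$, $\widehat S_m$, $\widehat H_m$, $\widehat K_m$ of formal vector fields;
\item[(c)] {\em Herstein type} if a tail of $L$ is isomorphic, as a graded Lie algebra, to a tail of $[K,K]$. Here $K=\{b\in B: b^*=-b\}$, where $B$ is a connected graded associative algebra with a graded involution $*$ which is {\em $*$-just infinite}: each nonzero $*$-stable graded ideal has finite codimension.
\end{itemize}
\end{definition}

The positive part of an affine Kac-Moody algebra is of loop type, and $W_+$ is of Cartan type. Taking the exchange involution, we see that (c) covers the Lie algebras $[B,B]$, where $B$ is a just infinite graded algebra satisfying no polynomial identity (a non-PI algebra). These Lie algebras are hereditarily just infinite by Herstein's theory of Lie ideals \cite{Her}; see also \cite{Pen}. Examples of such $B$ include twisted homogeneous coordinate rings of elliptic curves with a translation of infinite order, and the other projectively simple rings of \cite{RRZ} that are not PI.

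Our main result is:

\begin{theorem}\label{ithm1}
(Section~\ref{MAIN}) Let $L$ be a hereditarily just infinite graded Lie algebra. The following are equivalent:
\begin{itemize}
\item[(a)] $\U(L)$ has a nonzero two-sided ideal that contains no tail of $L$;
\item[(b)] the adjoint module $L$ is not a faithful $\U(L)$-module;
\item[(c)] $L$ is of loop, Cartan, or Herstein type.
\end{itemize}
\end{theorem}

The ideal in (a) need not be graded, and $L$ may have arbitrary growth. We note two immediate consequences. First, outside the three families the analogues of both conjectures of \cite{PS1} hold in a strong form.

\begin{corollary}\label{icor1}
Let $L$ be hereditarily just infinite and not of loop, Cartan, or Herstein type. Then each proper quotient of $\U(L)$ is a quotient of some $\U(L/L_{\geq n})$. In particular, $\U(L)$ has just infinite GK-dimension and satisfies the ascending chain condition on two-sided ideals. \qed
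\end{corollary}

Second, since $\U(L)$ has infinite GK-dimension, we obtain:

\begin{corollary}\label{icor2}
A hereditarily just infinite graded Lie algebra that embeds in an associative algebra of finite GK-dimension is of loop, Cartan, or Herstein type. \qed
\end{corollary}

The closest precedent for Theorem~\ref{ithm1} concerns direct limits of finite-dimensional simple Lie algebras. Penkov and Petukhov \cite{PP} showed that, unless such a limit is diagonal, the augmentation ideal is the only nonzero proper ideal of its enveloping algebra. The diagonal limits come from associative algebras with involution, by Bahturin, Baranov, and Zalesski \cite{BBZ}. Those results rest on the representation theory of finite-dimensional simple subalgebras, which our Lie algebras do not have. Corollary~\ref{icor2} may also be compared with Mathieu's classification of simple $\ZZ$-graded Lie algebras of polynomial growth \cite{Mat}, and with the programme of Shalev and Zelmanov \cite{SZ} for positively graded Lie algebras with $\dim L_n$ bounded. We do not describe the ideals of $\U(L)$ within the three families, and we do not construct examples outside them.

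The source of the Herstein type algebras is a rigidity property of associative algebras, which seems to be of independent interest.

\begin{theorem}\label{ithm2}
(Section~\ref{ASSOC}) Let $B$ be a just infinite connected graded algebra that is not PI. Let $L\subseteq B$ be the Lie algebra generated by a finite set of homogeneous generators of $B$ of positive degree. If $B$ has an involution for which the generators are skew, with space of skew elements $K$, then $L_n=[K,K]_n$ for $n\gg0$. Otherwise $L_n=[B,B]_n$ for $n\gg0$.
\end{theorem}

To prove Theorem~\ref{ithm1} we pass to a smallest graded quotient $A$ of $\U(L)$ in which $L$ embeds. If $A$ is close enough to being just infinite, the method of Theorem~\ref{ithm2} applies. If it is not, then $L$ survives in the completion of $A$ at a one-dimensional representation. This completion is almost commutative, and we use it to construct a subalgebra of finite codimension in $L$ to which Cartan's classification applies.

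Section~\ref{POISSON} relates subalgebras of finite codimension to Poisson ideals of $\S(L)$ and to the first two families. Section~\ref{ASSOC} proves a general form of Theorem~\ref{ithm2}, and Section~\ref{ALMOST} treats almost commutative quotients. These results are assembled in Section~\ref{MAIN}.

\section{Poisson ideals and subalgebras of finite codimension}\label{POISSON}

We first fix notation, and then give a criterion, in terms of Poisson ideals, for $L$ to be of loop or Cartan type.

\subsection{Conventions}
Graded Lie algebras are always graded in positive degrees, and graded Lie and associative algebras have finite-dimensional components. As in \cite{PS1}, the algebra $\U(L)$ is graded by {\em degree} and filtered by {\em order}, with $\gr_o\U(L)=\S(L)$. If $I$ is an ideal of $\U(L)$ then $\gr_oI$ is a Poisson ideal of $\S(L)$. We write $\U_+$ for the augmentation ideal. A {\em character} of $L$ is a linear functional $\chi$ vanishing on $[L,L]$. It defines a derivation $\del_\chi$ of $\U(L)$ with $\del_\chi(x)=\chi(x)$ for $x\in L$.

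For the rest of this section $L$ is hereditarily just infinite. No tail $T$ is abelian, so $[T,T]$ contains a tail. Consequently $T$ is finitely generated, each term of its lower central series contains a tail, and its centraliser in $L$ is zero. An ideal of $L$ that contains a nonzero homogeneous element contains a tail. Any nonzero ideal has finite codimension, as one sees by taking components of highest degree.

\begin{lemma}\label{lem:survive}
Let $\U(L)\to R$ be a homomorphism that kills no tail, and let $\mf a_1,\dots,\mf a_m$ be ideals of $R$ with product zero. Then for some $i$ the map $\U(L)\to R/\mf a_i$ kills no tail.
\end{lemma}
\begin{proof}
Otherwise some tail maps into every $\mf a_i$, and the $m$th term of its lower central series maps to zero.
\end{proof}

\subsection{Geometric Lie algebras}
We say that $L$ is {\em geometric} if it has a subalgebra of finite codimension, not necessarily graded, that contains no tail. This property, like those in Definition~\ref{def:types}, is unchanged on passing to or from a graded subalgebra of finite codimension.

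\begin{lemma}\label{lem:field}
Let $\kk$ be a field extension of $\CC$. If $L_\kk=L\otimes\kk$ has a $\kk$-subalgebra $H$ of finite codimension that contains no tail, then $L$ is geometric.
\end{lemma}
\begin{proof}
Choose a homogeneous basis $b_1,\dots,b_c,x_1,x_2,\dots$ of $L$ such that the $b_j$ give a basis of $L_\kk/H$. Then $H$ has a basis $x_i-\sum_j a_{ij}b_j$, and infinitely many $a_{ij}$ are nonzero. That $H$ is a subalgebra is expressed by polynomial equations in the $a_{ij}$. The $\CC$-algebra generated by the nonzero $a_{ij}$ and their inverses has countable dimension, and so admits a homomorphism to $\CC$. Applying this homomorphism gives the required subalgebra of $L$.
\end{proof}

We use Cartan's theorem in the following form \cite{Gui}. Suppose that an infinite-dimensional linearly compact Lie algebra has a maximal open subalgebra containing no nonzero ideal. Then the closure of its derived algebra is one of $\widehat W_m$, $\widehat S_m$, $\widehat H_m$, $\widehat K_m$.

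\begin{proposition}\label{prop:geometric}
If $L$ is geometric then it is of loop or Cartan type.
\end{proposition}
\begin{proof}
Consider pairs $H\subseteq T$, where $T$ is a tail and $H$ is a subalgebra containing no tail, and choose one with $\dim T/H$ minimal. Minimality gives $T=H+T'$ for each tail $T'\subseteq T$. It also shows that any subalgebra of $T$ strictly containing $H$ contains a tail. Thus $H$ is maximal in $T$.

Let $H_0=H$ and $H_{i+1}=\{x\in H_i:[x,T]\subseteq H_i\}$. This is a filtration by subalgebras of finite codimension, and $\mf a=\bigcap H_i$ is the largest ideal of $T$ in $H$. If $\mf a\neq0$ then $\mf a$ has finite codimension and contains no nonzero homogeneous element. In this case $x\mapsto(x+\mf a)\otimes t^{\deg x}$ embeds $T$ in $(T/\mf a)\otimes\CC[t]$. If $\mf a=0$ then Cartan's theorem applies to $\varprojlim T/H_i$ and the closure of $H$. Thus $[T,T]$ is dense in one of the four simple algebras.
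\end{proof}

\subsection{Poisson ideals of $\S(L)$}
The next lemma is a coordinate-free version of the argument for \cite[Lemma~2.9]{PS1}.

\begin{lemma}\label{lem:poisson}
If $L$ is not geometric, then the radical of every nonzero Poisson ideal of $\S(L)$ contains a tail.
\end{lemma}
\begin{proof}
Suppose not. The radical of a Poisson ideal is Poisson \cite[Lemma~2.6]{PS1}. By Zorn's Lemma there is therefore a nonzero $\mf p$ which is maximal among radical Poisson ideals containing no nonzero homogeneous element of $L$. If $\mf p$ were not prime, it would be the intersection of two strictly larger radical Poisson ideals \cite[Lemma~2.1 and Corollary~2.7]{PS1}, and so would contain a tail. Thus $\mf p$ is prime.

Let $\kk$ be the Poisson field of fractions of $\S(L)/\mf p$, and let $\phi:L_\kk\to\kk$ be the $\kk$-linear extension of the natural map $L\to\kk$. Then
\[H=\{\xi\in L_\kk:\phi([\xi,L])=0\}\]
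is a $\kk$-subalgebra containing no tail. Let $f\in\mf p$ be nonzero of minimal order, and let $\{x_i\}$ be a basis of $L$. The element $\xi=\sum x_i\otimes\del f/\del x_i$ of $L_\kk$ is nonzero, and $\phi([\xi,y])=\{f,y\}=0$ for $y\in L$. Thus $H\neq0$.

For $y\in L$ let $D_y=\ad y\otimes1+1\otimes\{y,-\}$. We have
\[\phi([D_y\xi,z])=\{y,\phi([\xi,z])\}-\phi([\xi,[y,z]]),\]
so $D_yH\subseteq H$. As $\ad y$ raises degree and $\{y,-\}$ does not, the highest degree components of elements of $H$ span a nonzero graded ideal of $L_\kk$.

A nonzero homogeneous $a\in L_\kk$ specialises to a nonzero $a_0\in L$. In each degree, the ideal generated by $a$ has dimension at least that of the ideal generated by $a_0$. Thus $L_\kk$ is just infinite and $H$ has finite codimension. By Lemma~\ref{lem:field}, $L$ is geometric, a contradiction.
\end{proof}

\section{Just infinite associative algebras}\label{ASSOC}

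In this section we prove Theorem~\ref{ithm2}. For later use we allow the algebra to have infinite-dimensional quotients, and ask only that it have a just infinite ideal. Throughout the section we assume:

\begin{hypothesis}\label{hyp}
$L$ is a finitely generated graded Lie algebra, $P$ is a graded ideal of $\U=\U(L)$ with $P\cap L=0$, and $A=\U/P$. Products of nonzero graded ideals of $A$ are nonzero. There is an infinite-dimensional graded ideal $J\subseteq A_{\geq1}$, containing a tail of $L$, such that each nonzero graded ideal of $A$ contains $J_{\geq d}$ for some $d$.
\end{hypothesis}

We say that $A$ is {\em closed} if every homogeneous bimodule map from a nonzero graded ideal of $A$ to $A$ is multiplication by a scalar. For a graded vector space $X$ let $h_X(t)$ be its Hilbert series. We write $X\lesssim Y$ if $h_X\leq p\,h_Y$ coefficientwise for some Laurent polynomial $p$.

Let $*$ be the involution of $\U$ with $x^*=-x$ for $x\in L$, and put
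\[\cP=P\cap P^*,\qquad\cA=\U/\cP.\]
We define a $*$-stable ideal $\cJ$ of $\cA$ as follows. If $P=P^*$, let $\cJ=J_1=J$. Otherwise $P^*/\cP$ maps isomorphically onto a nonzero ideal of $A$, which contains some $J_{\geq d}$. Let $J_1\subseteq P^*/\cP$ be the preimage of $J_{\geq d}$, and let $\cJ=J_1\oplus J_1^*$.

In both cases $\cJ$ contains a tail $T$ of $L$, which we fix. Indeed, in the second case any $x\in L$ of large degree equals $x_1-x_1^*$, where $x_1\in J_1$ has the same image in $A$ as $x$.

Call a graded ideal of $\cA$ {\em large} if its images in $\U/P$ and $\U/P^*$ are both nonzero. Products of large ideals are large, a large ideal contains some $\cJ_{\geq d}$, and each nonzero homogeneous element of $L$ generates a large ideal.

The main result of the section is:

\begin{proposition}\label{prop:herstein}
Suppose that $A$ is closed and that $\del_\chi P\not\subseteq P$ for every nonzero homogeneous character $\chi$. Let $K=\{a\in\cJ:a^*=-a\}$. Then $\cJ\lesssim L$, and
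\[L_n=[L,K]_n\supseteq[K,K]_n\quad\text{for }n\gg0.\]
\end{proposition}

\subsection{Preliminary lemmas}
\begin{lemma}\label{lem:notclosed}
If $A$ is not closed, then $A$ is PI, and $L$ has an ideal of finite codimension containing no nonzero homogeneous element.
\end{lemma}
\begin{proof}
Any nonzero homogeneous bimodule map $\phi:J'\to A$ is injective, since $(\ker\phi)\phi(J')=0$. Suppose that $\phi$ is not scalar. Replacing it by its inverse if necessary, we may assume that $\deg\phi\geq0$. As $\phi(J'J)\subseteq J$, the map $\phi$ preserves $J_{\geq d}$ for large $d$.

If $\deg\phi=0$ then $\phi$ has an eigenvalue $c$, and $\phi-c$, not being injective, is zero. So $\deg\phi>0$. The ideal $\phi(J_{\geq d})$ has finite codimension in $J_{\geq d}$, so $J_{\geq d}$ is a graded free $\CC[\phi]$-module of finite rank $r$. Left multiplication embeds $A$ in $M_r(\CC[\phi])$. A nonzero homogeneous element is sent to a matrix of monomials, which remains nonzero at $\phi=1$.
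\end{proof}

The next lemma is a graded form of a result of Martindale \cite{Mar}.

\begin{lemma}\label{lem:martindale}
Suppose that $A$ is closed.
\begin{itemize}
\item[(a)] Let $V$ be a finite-dimensional $\ZZ$-graded vector space, and let $E\subseteq A\otimes V$ be a graded sub-bimodule with $(1\otimes\chi)E\neq0$ for all nonzero homogeneous $\chi\in V^*$. Then $E\supseteq J_{\geq d}\otimes V$ for some $d$.
\item[(b)] If $\sum_ka_kzb_k=0$ for all $z$ in a nonzero graded ideal of $A$, then $\sum_ka_k\otimes b_k=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $v_1,\dots,v_r$ be a homogeneous basis of $V$. It suffices to show that $E$ meets each $A\otimes v_i$ nontrivially; suppose that $E\cap(A\otimes v_1)=0$. By induction on $r$, the image of $E$ in $A\otimes V/\CC v_1$ contains some $J_{\geq d}\otimes V/\CC v_1$. For $i\geq2$ and $a\in J_{\geq d}$ there is thus a unique $\phi_i(a)$ with $\phi_i(a)\otimes v_1+a\otimes v_i\in E$. Each $\phi_i$ is a homogeneous bimodule map, hence a scalar $c_i$, which is zero unless $\deg v_i=\deg v_1$. The functional $\chi=v_1^*-\sum c_iv_i^*$ kills $J_{\geq d}E$ and therefore kills $E$, a contradiction.

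(b) We may assume that the tensor is homogeneous and that the $b_k$ are homogeneous and linearly independent. Let $E$ be generated by $\sum b_k\otimes v_k$, where $\deg v_k=-\deg b_k$. We have $\sum a_kzc_k=0$ for all $\sum c_k\otimes v_k\in E$. By (a), each $a_k$ kills a nonzero graded ideal, and so is zero.
\end{proof}

\begin{lemma}\label{lem:diverge}
The series $h_J$ has radius of convergence $\rho\in(0,1]$, and $h_J(t)\to\infty$ as $t\to\rho$ from below. In particular, $J\otimes J\not\lesssim J$.
\end{lemma}
\begin{proof}
As $\dim J/J^2<\infty$, the algebra $J$ is generated in degrees at most $c$ for some $c$, and so $0<\rho\leq1$. Suppose that $h_J(\rho)<\infty$. For large $n$ the space $E=\bigoplus_{n\leq i<n+c}J_i$ has $h_E(\rho)<1$. Each word in the generators is a product of elements of $E$ and a word of degree less than $n$. Thus $h_J\leq q/(1-h_E)$ for a polynomial $q$, and $h_J$ converges beyond $\rho$, a contradiction.
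\end{proof}

\subsection{The image of the coproduct}
In this subsection we assume the hypotheses of Proposition~\ref{prop:herstein}. As $A$ is closed, $L$ has no nonzero homogeneous central element. Thus $L$ is infinite-dimensional and $[L,L]\neq0$.

Let $\Delta$ be the coproduct of $\U$, and let $C$ be the image of $\Delta(\U)$ in $\cA\otimes\cA$. It consists of symmetric tensors, and we will see that it contains almost all symmetric tensors in $\cJ\otimes\cJ$. We regard $\cA\otimes\cA$ as a $\U$-bimodule via $\Delta$. We let $\cA\otimes\cA$ act on $\cA$ by
\[(a\otimes b)\cdot e=aeb^*,\]
so that $\Delta(x)\cdot e=[x,e]$ for $x\in L$, and $C\cdot L\subseteq L$.

Let $v_1,\dots,v_r\in L$ lift a homogeneous basis of $V=L/[L,L]=\U_+/\U_+^2$. Let $\del_i$ be the derivations given by the dual basis, and put $\del u=\sum\del_iu\otimes v_i$. Then
\begin{equation}\label{eq:coprod}
\Delta(u)\equiv u\otimes1+\del u\pmod{\U\otimes\U_+^2}.
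\end{equation}

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item[(a)] The image of $\del\cP$ in $\cA\otimes V$ contains $\cJ_{\geq d}\otimes V$ for some $d$.
\item[(b)] For each $m$ there is $d$ such that $\cJ_{\geq d}\otimes\cA\subseteq C+\cA\otimes\cA_{\geq m}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The image of $\del P$ in $A\otimes V$ is a graded sub-bimodule, which contains some $J_{\geq d}\otimes V$ by Lemma~\ref{lem:martindale}(a). This suffices if $P=P^*$. Otherwise, for $p\in P$ and $q\in(P^*)^2$ we have $pq\in\cP$ and $\del(pq)=(\del p)q$ in $\cA\otimes V$. These elements lie in $(P^*/\cP)\otimes V$, and their span contains some $(J_1)_{\geq d}\otimes V$. Now apply $*$, noting that $\del_i(u^*)=-(\del_iu)^*$.

(b) Let $\Lambda=\U/\U_{\geq m}$, with nilpotent augmentation ideal $\mf n$, and let $d$ be as in (a). By \eqref{eq:coprod}, $\Delta$ maps $T_{\geq m}\cP^j\U$ into $\cJ\otimes\mf n^j\subseteq\cA\otimes\Lambda$. Modulo $\cJ\otimes\mf n^{j+1}$, the image contains
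\[T_{\geq m}(\cJ_{\geq d})^j\cA\otimes\mf n^j/\mf n^{j+1}.\]
The first factor is a large ideal. Taking $j=0,1,\dots$, we see that the image of $\U$ in $\cA\otimes\Lambda$ contains a graded subspace of finite codimension in $\cJ\otimes\Lambda$. The result follows.
\end{proof}

\begin{lemma}\label{lem:fg}
Let $d\geq1$ and let $G=\cJ_{\geq d}\otimes\cJ_{\geq d}$.
\begin{itemize}
\item[(a)] The left $\U$-module $\U_+G$ and the right $\U$-module $G\U_+$ are finitely generated.
\item[(b)] There is a finite-dimensional graded subspace $W\subseteq\cJ_{\geq d}$ such that $TW$ has finite codimension in $\cJ$. In particular, $\cJ\lesssim L$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $p\in\cP$, the antipode identity gives $\sum\Delta(p_{(1)})(1\otimes p_{(2)}^*)=p\otimes1=0$ in $\cA\otimes\cA$. Multiply on the right by $a\otimes b\in G$. Using \eqref{eq:coprod}, cocommutativity, and $p^*\in\cP$, we obtain
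\[\sum_i\Delta(v_i)\bigl(a\otimes(\del_ip)^*b\bigr)\in\U_+^2G.\]
By Lemma~\ref{lem:approx}(a) there is therefore $e$ with $\Delta(v_i)(\cJ_{\geq d}\otimes\cJ_{\geq e})\subseteq\U_+^2G$ for all $i$. By symmetry the same holds for $\cJ_{\geq e}\otimes\cJ_{\geq d}$. These two spaces span a subspace of finite codimension in $G$, so $\U_+G/\U_+^2G$ is finite-dimensional. The graded Nakayama lemma gives the first statement, and applying $*\otimes*$ gives the second.

(b) Write $G\U_+=\sum_{i=1}^lg_iC$ with the $g_i$ homogeneous, and act on $L$. We obtain
\begin{equation}\label{eq:size}
\cJ_{\geq d}[L,L]\cJ_{\geq d}=\sum_{i=1}^lg_i\cdot L.
\end{equation}
The left-hand side is a large ideal. The right-hand side lies in a finite sum of spaces $aLb$, with $a,b\in\cJ_{\geq d}$ homogeneous. Since $aL\subseteq L\cA_{\leq\deg a}$, we may take $W$ to be the sum of the spaces $\cA_{\leq\deg a}b$.
\end{proof}

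Let $\Gamma$ be the space of symmetric tensors in $\cJ\otimes\cJ$. The next lemma is proved by a reduction of leading terms in the spirit of \cite[Section~4]{PS1} and \cite{IS}.

\begin{lemma}\label{lem:division}
We have $(\Gamma+C)/C\lesssim\cJ$.
\end{lemma}
\begin{proof}
Write $s(a\otimes b)=a\otimes b+b\otimes a$. Choose $W'\subseteq\cJ$ as in Lemma~\ref{lem:fg}(b), and let $m$ exceed all degrees occurring in $W'$. Take $d$ from Lemma~\ref{lem:approx}(b), and then choose $W\subseteq\cJ_{\geq d}$ as in Lemma~\ref{lem:fg}(b). For $w,w'$ in homogeneous bases of $W,W'$ there is a homogeneous $c\in C$ congruent to $w\otimes w'$ modulo $\cA\otimes\cA_{\geq m}$. Comparing degrees,
\[c\in w\otimes w'+\cA_{<\deg w}\otimes\cA.\]
Choose $N$ larger than the degrees of these finitely many elements $c$, and so that $\cJ_{>N}\subseteq TW\cap TW'$. Let $Y=C+s(\cA_{\leq N}\otimes\cJ)$. It suffices to show that $\Gamma\subseteq Y$.

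Let $z,z'\in T$ be homogeneous. As $c$ is symmetric,
\[\Delta(z)\Delta(z')c=s\bigl((z\otimes z')c\bigr)+s\bigl((1\otimes zz')c\bigr).\]
The left-hand side and the last term lie in $Y$. Therefore
\begin{equation}\label{eq:reduce}
s(zw\otimes z'w')\in Y+s(\cJ_{<\deg z+\deg w}\otimes\cJ).
\end{equation}
We show by induction on $i$ that $s(\cJ_i\otimes\cJ_j)\subseteq Y$ for all $j$. This is clear if $i\leq N$ or $j\leq N$. Otherwise $\cJ_i\otimes\cJ_j$ is spanned by tensors $zw\otimes z'w'$, and \eqref{eq:reduce} applies.
\end{proof}

\subsection{Consequences for $L$}

\begin{proof}[Proof of Proposition~\ref{prop:herstein}]
Let $G=\cJ\otimes\cJ$. The left module $\U_+\Gamma$ is a direct summand of $\U_+G$, so by Lemma~\ref{lem:fg} it has finitely many homogeneous generators $\gamma_k$. Let
\[\mf r=\{c\in C:\gamma_kc\in C\text{ for all }k\}.\]
Then $C/\mf r$ embeds in a finite sum of shifts of $(\Gamma+C)/C$, so $C/\mf r\lesssim\cJ$ by Lemma~\ref{lem:division}.

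We claim that $\mf r\cdot L\neq0$. Otherwise the image $R$ of $C$ in $\End(L)$ satisfies $R\lesssim\cJ$. The image $D$ of $G\U_+=\sum_{i=1}^lg_iC$ in $\Hom(L,\cJ)$ is a finitely generated right $R$-module, so $D\lesssim\cJ$. Consider the map
\[J_1\otimes J_1^*\to D^l,\qquad g\mapsto(gg_1,\dots,gg_l).\]
An element of the kernel kills the large ideal \eqref{eq:size}, and so is zero by Lemma~\ref{lem:martindale}(b). Thus $J_1\otimes J_1^*\lesssim\cJ$, whence $J\otimes J\lesssim J$. This contradicts Lemma~\ref{lem:diverge} and proves the claim.

Choose homogeneous $c\in\mf r$ and $y\in L$ with $z=c\cdot y\neq0$. Then $z\in L$, and
\[[L,\Gamma\cdot z]\subseteq\U_+\Gamma c\cdot y\subseteq C\cdot y\subseteq L.\]
The space $\Gamma\cdot z$ is spanned by the elements $azb^*+bza^*=e-e^*$, where $e=azb^*$ and $a,b\in\cJ$. It is thus the skew part of the large ideal $\cJ z\cJ$, and contains some $K_{\geq d}$. As the $v_i$ generate $L$, we have $[L,K]=\sum[v_i,K]$, and so $[L,K]_n\subseteq L$ for $n\gg0$. Conversely, $L_n\subseteq\sum[v_i,T]\subseteq[L,K]$ for $n\gg0$.

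Finally, the identity $[ab,e]=[a,be]+[b,ea]$ shows that $[\cA,\cJ]=[L,\cJ]$. Taking skew parts gives $[K,K]\subseteq[L,K]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm2}]
Write $B=\U(L)/P$. As $B$ is finitely generated, products of graded ideals of finite codimension have finite codimension. Thus Hypothesis~\ref{hyp} holds with $J=B_{\geq1}$, and $B$ is closed by Lemma~\ref{lem:notclosed}. Suppose that $\del_\chi P\subseteq P$ for a nonzero homogeneous character $\chi$. Then the surjection $\U\to\CC[t]$ given by $x\mapsto\chi(x)t$ kills $P$, since it is $\exp(t\del_\chi)$ followed by the augmentation. This forces $B\cong\CC[t]$, which is excluded. So Proposition~\ref{prop:herstein} applies.

An involution making the generators skew exists precisely when $P=P^*$. In this case $L\subseteq K$, and so $L_n=[K,K]_n$ for $n\gg0$. Otherwise the map $\cA\to B$ sends the skew part of $\cJ$ onto some $B_{\geq d}$, and so $L_n=[L,B]_n=[B,B]_n$ for $n\gg0$.
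\end{proof}

\section{Almost commutative quotients}\label{ALMOST}

In this section $L$ is again hereditarily just infinite. Filtrations are increasing, exhaustive, and indexed by $\ZZ$, and complete filtrations are understood to be separated. For an element $q$ of a filtered ring $Q$ we put $\omega(q)=\inf\{j:q\in F_jQ\}$. Our aim is to prove:

\begin{proposition}\label{prop:almost}
Let $I$ be a nonzero ideal of $\U(L)$. Suppose that $A=\U(L)/I$ has a filtration such that $\gr A$ is commutative and is generated by the classes in $\gr_{n_i}A$ of finitely many elements $z_i\in\CC+L$. If $\bigcap_jF_jA$ contains the image of no tail, then $L$ is geometric.
\end{proposition}

We fix this notation for the rest of the section. The idea is that $L$ acts on $A$ approximately by differential operators in finitely many variables. To extract an exact statement, we look at the action on elements of $L$ of very large degree.

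\subsection{Microlocalisation}
We use three standard facts about filtered rings.
\begin{itemize}
\item[(F1)] If $R$ is complete and $\gr R$ is noetherian, then $R$ is noetherian and its one-sided ideals are closed. Two nested one-sided ideals with the same associated graded ideal are equal \cite{LVO}.
\item[(F2)] Let $R$ be separated with $\gr R$ commutative, and let $\Sigma\subseteq\gr R\setminus0$ be a multiplicative set of homogeneous elements. There is a filtered map from $R$ to a complete ring $Q$ which induces $\gr R\to\Sigma^{-1}\gr R=\gr Q$ \cite{AVV}.
\item[(F3)] Let $R\to Q$ be a filtered map of complete rings with $\gr R$ and $\gr Q$ noetherian. If $\gr Q$ is flat over $\gr R$, then $Q$ is flat over $R$ \cite[Proposition~1.2]{ST}.
\end{itemize}

\begin{definition}
A {\em model} is a complete filtered algebra $Q$ with a homomorphism $A\to Q$ that kills no tail, subject to the following conditions. (We omit the homomorphism from the notation.)
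\begin{itemize}
\item[(Q1)] The ring $\gr Q$ is commutative, $\cO(Q):=\gr_0Q$ is local artinian, and $\omega(z_i)\leq n_i$. There is a central unit $\lambda$ with $\omega(\lambda^{\pm1})=\pm1$.
\item[(Q2)] Let $\delta_i=\lambda^{1-n_i}\ad z_i$, which preserves the filtration. For a word $\beta$ in the indices $i$, of length $|\beta|$, let $\delta_\beta$ be the corresponding product. Then for each $q\in Q$ there are $q_\beta\in Q$ with $\omega(q_\beta)\leq\omega(q)-|\beta|$ and
\[qy=\sum_\beta\delta_\beta(y)q_\beta\quad\text{for all }y\in Q.\]
\end{itemize}
\end{definition}

Setting $y=1$ shows that $q_\emptyset=q$. By (F1), a model is an artinian ring.

\begin{lemma}\label{lem:model}
A model exists.
\end{lemma}
\begin{proof}
The completion $\widehat A$ is noetherian, so some product of its prime ideals is zero. By Lemma~\ref{lem:survive} there is a prime quotient $R$ of $\widehat A$ in which no tail is killed. It is complete for the quotient filtration. Adjoin a central unit $\lambda$ of filtration degree $1$. Then $\gr R[\lambda^{\pm1}]=O[\lambda^{\pm1}]$, where $O$ is generated by the classes of the elements $\zeta_i=\lambda^{-n_i}z_i$. Apply (F2) to the complement of a minimal prime of $O$, to obtain a ring $Q$ satisfying (Q1).

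By (F3), $Q$ is flat over $R$. Any nonzero ideal of $R$ contains a regular element, and by flatness this cannot map to zero in $Q\neq0$. So $R\to Q$ is injective and no tail is killed.

For (Q2), let $\cE$ be the set of operators $y\mapsto\sum\delta_\beta(y)q_\beta$ with $\omega(q_\beta)\leq-|\beta|$. It is a ring, by the Leibniz rule, and it is closed under forming series $\sum_{j\geq0}\lambda^{-j}e_j$. Let $Q'$ be the subring of those $q\in F_0Q$ for which left multiplication by $q$ lies in $\cE$. We have $\zeta_i\in Q'$, as $\zeta_iy=y\zeta_i+\delta_i(y)\lambda^{-1}$.

Suppose that $q\in Q'$ has invertible image in $\cO(Q)$, so that $q$ is a unit of $F_0Q$. The operator $y\mapsto qyq^{-1}$ has the form $1-e$, where $e\in\cE$ has no term with $\beta=\emptyset$. All coefficients of $e^k$ lie in $F_{-k}Q$, so $\sum e^k$ belongs to $\cE$. This is the operator $y\mapsto q^{-1}yq$, and thus $q^{-1}\in Q'$. It follows that $Q'$ maps onto $\cO(Q)$. By completeness $Q'=F_0Q$, which gives (Q2).
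\end{proof}

Fix a nonprincipal ultrafilter on $\NN$. For a model $Q$, let $Q^\sharp$ be the ring of sequences $(q_j)$ in $Q$ with $\omega(q_j)$ bounded above, modulo those for which $\omega(q_j)\to-\infty$ along the ultrafilter. We filter $Q^\sharp$ by the ultralimit of $\omega(q_j)$, and embed $Q$ in it diagonally.

\begin{lemma}\label{lem:simple}
If $Q$ is a model then so is $Q^\sharp$. There is a model $Q$ for which $Q^\sharp$ is a simple ring.
\end{lemma}
\begin{proof}
Completeness and (Q2) are checked term by term. The ring $\cO(Q^\sharp)$ is the ultrapower of $\cO(Q)$, so is local artinian of the same length. Thus $Q^\sharp$ is a model.

Choose $Q$ so that this length is minimal. Since $Q^\sharp$ is artinian, Lemma~\ref{lem:survive} gives a maximal ideal $\mf a$ such that no tail is killed in $Q^\sharp/\mf a$. With the quotient filtration, $Q^\sharp/\mf a$ is a model. Minimality gives $\gr\mf a=0$, and so $\mf a=0$.
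\end{proof}

\subsection{Elements of large degree}
Fix a model $Q$ with $Q^\sharp$ simple. Using the filtration of $Q$, put
\[\omega_d=\max\{\omega(x):x\in L_d\},\qquad\alpha=\limsup_{d\to\infty}\omega_d/d.\]
Then $\omega_d$ is an integer whenever $L_d\neq0$. We have $-\infty\leq\alpha<\infty$, since $L$ is finitely generated.

\begin{lemma}\label{lem:unbounded}
If $L$ is not geometric, then $\alpha$ is finite and $\omega_d-\alpha d$ is bounded above.
\end{lemma}
\begin{proof}
Suppose that the conclusion fails. Choose real numbers $s_j>\alpha$ decreasing to $\alpha$, and let $\mu_j=\max_d(\omega_d-s_jd)$. Then
\begin{equation}\label{eq:mu}
\mu_j/(1+|s_j|)\to\infty.
\end{equation}
Indeed, if $\alpha$ is finite then $\mu_j\to\sup(\omega_d-\alpha d)=\infty$. If $\alpha=-\infty$, use $\mu_j\geq\omega_d-s_jd$ for arbitrarily large fixed $d$.

Let $Y\subseteq Q^\sharp$ be the set of classes of sequences $(\lambda^{-k_j}y_j)$, where $y_j\in L_{e_j}$ and $\mu_j+s_je_j-k_j$ is bounded above. Choosing $y_j$ to attain $\mu_j$ and $k_j=\omega(y_j)$ shows that $Y\neq0$. As the $s_j$ are bounded above, $[x,Y]\subseteq Y$ for homogeneous $x\in L$. The right ideal $YQ^\sharp$ is therefore stable under the $\delta_i$. It is closed, so by (Q2) it is two-sided, and thus
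\begin{equation}\label{eq:Y}
YQ^\sharp=Q^\sharp.
\end{equation}

For two such sequences we have $[y_j,y_j']\in L_{e_j+e_j'}$, so that
\[\omega([y_j,y'_j])-k_j-k_j'\leq-\mu_j+O(1).\]
Thus the elements of $Y$ commute.

We claim that they are nilpotent. By Lemma~\ref{lem:poisson} the radical of $\gr_oI$ contains a tail; let $x_1,\dots,x_m$ be homogeneous generators of this tail. If $e_j$ is bounded along the ultrafilter, then the class of $(\lambda^{-k_j}y_j)$ is zero by \eqref{eq:mu}. Otherwise $y_j\in\sum_i[L,x_i]$ for almost all $j$. Since $Y$ is commutative, we may thus assume that $y_j=[b_j,x]$, with $b_j$ homogeneous and $x$ one of the $x_i$.

There is an element $x^r+u\in I$ with $u$ of order less than $r$. Apply $(\ad b_j)^r$ to it. We find that, modulo $I$, the element $r!\,y_j^r$ is a linear combination of products of homogeneous elements of $L$. Each product has degree $re_j+O(1)$, and has either fewer than $r$ factors, or $r$ factors of which one is $x$. Therefore
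\[\omega(y_j^r)\leq(r-1)\mu_j+rs_je_j+O(1+|s_j|).\]
By \eqref{eq:mu} we have $\omega(y_j^r)-rk_j\to-\infty$, which proves the claim.

By \eqref{eq:Y}, $Q^\sharp=Y_0Q^\sharp$ for a finite subset $Y_0\subseteq Y$. Thus $Q^\sharp=Y_0^kQ^\sharp$ for all $k$. But $Y_0^k=0$ for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $\alpha$ is finite and $\omega_d-\alpha d$ is bounded above, then $L$ is geometric.
\end{lemma}
\begin{proof}
We first note that $\kappa=\limsup(\omega_d-\alpha d)$ is finite. Otherwise $\omega_d\leq\alpha d-1$ on some tail. If that tail is generated in degrees at most $b$, then $\omega_d\leq\alpha d-d/b$ for large $d$, contrary to the definition of $\alpha$.

Choose $d_j\to\infty$ with $\omega_{d_j}-\alpha d_j\to\kappa$. For $e\in\ZZ$, let $Y_e\subseteq Q^\sharp$ be the space of classes of sequences $(\lambda^{-\omega_{d_j}}y_j)$ with $y_j\in L_{d_j+e}$. Then
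\[\omega(y)\leq\alpha e\quad\text{for }y\in Y_e,\qquad[L_d,Y_e]\subseteq Y_{d+e}.\]
The external direct sum $Y=\bigoplus Y_e$ is an $L$-module. Let $\cO=\cO(Q^\sharp)$, and define a linear map $\psi:Y\to\cO$ as follows. For $y\in Y_e$, let $\psi(y)$ be the class of $\lambda^{-\alpha e}y$ if $\alpha e\in\ZZ$, and let $\psi(y)=0$ otherwise.

The space $\Hom_\CC(Y,\cO)$ carries commuting actions of $L$ and $\cO$. We have $\psi(Y_0)\neq0$, and $Y_0\subseteq[T,Y]$ for each tail $T$, because $T$ is finitely generated. Thus no tail kills $\psi$. We claim that the $\cO$-module generated by $L\psi$ has finite length.

Choose an integer $c\geq1$ with $\omega_d-\lfloor\alpha d\rfloor\leq c$ for all $d$. For $x\in L_d$ let $\tilde x=\lambda^{-\lfloor\alpha d\rfloor}x$. By (Q2),
\[[\tilde x,y]=\sum_{\beta\neq\emptyset}\delta_\beta(y)q_\beta(x)\quad\text{for all }y\in Q^\sharp,\qquad\omega(q_\beta(x))\leq c-|\beta|.\]
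The $q_\beta(x)$ with $|\beta|\leq c$ define an element $q(x)$ of
\[\Omega=\bigoplus_{1\leq|\beta|\leq c}F_cQ^\sharp/F_{-1}Q^\sharp.\]
This is a right $F_0Q^\sharp$-module of finite length $\ell$.

Take any $\ell+1$ homogeneous elements $x_i\in L$. Let $f_i$ be the fractional part of $\alpha\deg x_i$, and order the elements so that $f_1\leq f_2\leq\cdots$. For some $i$ we have $q(x_i)=\sum_{h<i}q(x_h)p_h$ with $p_h\in F_0Q^\sharp$. For $y\in Y_e$ it follows that
\[\omega\Bigl([\tilde x_i,y]-\sum_{h<i}[\tilde x_h,y]p_h\Bigr)\leq\alpha e-1,\qquad\text{while}\qquad\omega([\tilde x_h,y])\leq\alpha e+f_h.\]
If $\alpha e+f_i\in\ZZ$, then taking classes in $\gr_{\alpha e+f_i}Q^\sharp$ gives
\[\psi([x_i,y])=\sum_{h<i,\ f_h=f_i}\psi([x_h,y])\,\overline{p_h}.\]
If $\alpha e+f_i\notin\ZZ$, both sides are zero. So $x_i\psi$ is an $\cO$-linear combination of the other $x_h\psi$. Any submodule generated by finitely many elements $x\psi$, with $x$ homogeneous, is therefore generated by $\ell$ of them. As $\cO$ is artinian, the claim follows.

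The ring $\cO$ has a coefficient field $\kk\supseteq\CC$, and we have shown that $L_\kk\psi$ is finite-dimensional over $\kk$. The stabiliser of $\psi$ in $L_\kk$ is thus a subalgebra of finite codimension that contains no tail. Now apply Lemma~\ref{lem:field}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Combine Lemmas~\ref{lem:unbounded} and \ref{lem:bounded}.
\end{proof}

We will use Proposition~\ref{prop:almost} in the following form. For an ideal $I$ of $\U(L)$, let $I^+$ and $I^-$ be the graded ideals spanned, respectively, by the highest and the lowest degree components of the elements of $I$.

\begin{corollary}\label{cor:initial}
Suppose that $L$ is not geometric, and let $I$ be a nonzero ideal of $\U(L)$.
\begin{itemize}
\item[(a)] If $I^+$ contains a tail, so does $I$.
\item[(b)] If $I^-$ contains a tail, so does $\bigcap_j(I+\U_+^j)$.
\end{itemize}
\end{corollary}
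\begin{proof}
Let $T\subseteq I^\pm$ be a tail, generated in degrees less than $M$. Give $L_d$ the weight $\pm Md+1$. Filter $A=\U(L)/I$ by letting $F_jA$ be spanned by the products of homogeneous elements of $L$ of total weight at most $j$. The weight of a bracket is one less than the sum of the weights of its arguments, so $\gr A$ is commutative.

Let $x\in L_d$ be a generator of $T$. In case (a), $x$ is congruent modulo $I$ to a combination of products of degree at most $d-1$. These have weight at most $(M+1)(d-1)<Md+1$. In case (b) the products have degree at least $d+1$, and so weight at most $(1-M)(d+1)<-Md+1$. In both cases the class of $x$ in $\gr_{\pm Md+1}A$ is zero. Taking brackets, the same is true for all homogeneous elements of $T$. Thus $\gr A$ is generated by the classes of finitely many elements of $L$.

By Proposition~\ref{prop:almost}, some tail maps into $\bigcap F_jA$. In case (a) this intersection is zero. In case (b) it lies in the image of each $\U_+^j$, as $L$ is finitely generated.
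\end{proof}

\section{Ideals that contain no tail}\label{MAIN}

We now prove Theorem~\ref{ithm1}. The main step is:

\begin{theorem}\label{thm:main}
Let $L$ be hereditarily just infinite and not geometric, and suppose that $\U(L)$ has a nonzero ideal $I$ containing no tail. Then $L$ is of Herstein type. Further, some tail $T$ is not a faithful $\U(T)$-module.
\end{theorem}

We need one more elementary fact.

\begin{lemma}\label{lem:nilp}
Let $\mf n$ be a finite-dimensional graded Lie algebra, and let $M$ be a graded $\mf n$-module that is bounded below. If $M/[\mf n,\mf n]M$ is finite-dimensional, so is $M$.
\end{lemma}
\begin{proof}
We may assume that $\mf n$ is not abelian. Choose a nonzero homogeneous central $z\in[\mf n,\mf n]$. By induction on $\dim\mf n$, the module $M/zM$ is finite-dimensional, so $M$ is finitely generated over $\CC[z]$. On the finite-dimensional module $M/(z-1)M$, the element $z$ acts as the identity and has trace zero. This module is therefore zero, and so $M$ is a torsion $\CC[z]$-module.
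\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Our strategy is to construct a quotient to which Proposition~\ref{prop:herstein} applies. We are free to replace $L$ by a graded subalgebra of finite codimension.

By Corollary~\ref{cor:initial}(a), $I^+$ is a nonzero graded ideal with $I^+\cap L=0$. Consider all pairs $(L',I')$, where $L'\subseteq L$ is a graded subalgebra of finite codimension and $I'$ is a graded ideal of $\U(L')$ with $I'\cap L'=0$. Let $n$ be the least order of a nonzero element of any such $I'$, and fix a pair for which it is attained.

Let $E$ be the space of elements of $I'$ of order at most $n$. Identify $\U(L')$ with $\S(L')$ by symmetrisation, and let $L''\subseteq L'$ be the smallest subspace with $E\subseteq\S(L'')$. As $E$ is a nonzero graded submodule for the adjoint action, $L''$ is a nonzero graded ideal of $L'$. We replace $L$ by $L''$, so that $E\subseteq\U=\U(L)$. Let $P\supseteq I'\cap\U$ be maximal among graded ideals of $\U$ with $P\cap L=0$. Then:
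\begin{itemize}
\item[(P1)] Every graded ideal of $\U$ that contains a nonzero element of order less than $n$ contains a tail.
\item[(P2)] For each nonzero character $\chi$, there is a homogeneous $u\in P$ of order $n$ with $\del_\chi u\neq0$.
\end{itemize}
Here (P1) is the minimality of $n$. Statement (P2) follows from the minimality of $L''$, because symmetrisation identifies $\del_\chi$ with the directional derivative along $\chi$. Together they show that $\del_\chi P\not\subseteq P$ for $\chi\neq0$.

Let $A=\U/P$. By the choice of $P$, each nonzero graded ideal of $A$ contains a tail. As $[T,T]\neq0$ for each tail $T$, products of nonzero graded ideals are nonzero.

For a character $\chi$, let $\mf m_\chi$ be the ideal of $\U$ generated by the elements $x-\chi(x)$. We claim that
\begin{equation}\label{eq:dies}
\bigcap_j(P+\mf m_\chi^j)\text{ contains a tail whenever }\chi\neq0.
\end{equation}
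The automorphism $\tau=\exp\del_\chi$ of $\U$ fixes $[L,L]$ pointwise and carries $\mf m_\chi$ to $\U_+$. For $u$ as in (P2), the element $\tau(u)-u$ is nonzero, has order less than $n$, and involves only degrees less than $\deg u$. By (P1), the ideal $(\tau P)^-$ contains a tail. Applying Corollary~\ref{cor:initial}(b) to $\tau P$ proves \eqref{eq:dies}.

We next make \eqref{eq:dies} uniform in $\chi$. Take $N$ large enough that $L_{\geq N}\subseteq[L,L]$, and let $J(N)=AL_{\geq N}$. This is a two-sided ideal of $A$, and is finitely generated as a left ideal. Thus
\[M(N)=J(N)/[L,L]J(N)\]
is a finitely generated module over the polynomial ring $\S(L/[L,L])$. Its support $Z(N)$ is the closed set of characters $\chi$ with $J(N)\neq\mf m_\chi J(N)$. We claim that
\begin{equation}\label{eq:support}
\chi\notin Z(N)\iff J(N)\subseteq\bigcap_j\mf m_\chi^jA.
\end{equation}
The forward implication is clear. For the converse, note that $J(N)^2$ contains a tail, so $A/J(N)^2$ is a quotient of the enveloping algebra of a finite-dimensional nilpotent Lie algebra. All ideals of such a ring are polycentral, and so have the Artin-Rees property; see \cite[4.7.1]{Dix} and \cite[Section~4.2]{MR}. The right-hand side of \eqref{eq:support} therefore implies that
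\[J(N)\subseteq\mf m_\chi J(N)+J(N)^2=\mf m_\chi J(N).\]

By \eqref{eq:support} the closed sets $Z(N)$ decrease, and by \eqref{eq:dies} their intersection lies in $\{0\}$. We may thus fix $N$ with $Z(N)\subseteq\{0\}$, so that $M(N)$ is finite-dimensional. Let $J=J(N)$. For $N'\geq N$, Lemma~\ref{lem:nilp} with $\mf n=L/L_{\geq N'}$ shows that $J/J(N')$ is finite-dimensional. Each nonzero graded ideal of $A$ contains some $J(N')$, and so Hypothesis~\ref{hyp} holds. As $L$ is not geometric, $A$ is closed by Lemma~\ref{lem:notclosed}.

We now apply Proposition~\ref{prop:herstein}. Let $\cJ$ and $K$ be as there, and let $T\subseteq K$ be a tail. For $n'\gg0$ we have
\[L_{n'}=[T,T]_{n'}\subseteq[K,K]_{n'}\subseteq L_{n'}.\]
The algebra $B=\CC\oplus\cJ$ is $*$-just infinite, since $\cJ\mf b\cJ$ is a large ideal of $\cA$ for each nonzero $*$-stable graded ideal $\mf b$ of $B$. Thus $L$ is of Herstein type.

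Finally, $\U(T)$ acts on $T$ through $B\otimes B$, and $B\lesssim T$. If this action were faithful we would have $\S^3(T)\lesssim T\otimes T$. As $h_{\S^3(T)}\geq h_T^3/6$, the function $h_T$ would then be bounded near the radius of convergence of $h_J$. Since $J\lesssim T$, this contradicts Lemma~\ref{lem:diverge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm1}]
That (a) implies (c) follows from Proposition~\ref{prop:geometric} and Theorem~\ref{thm:main}. That (b) implies (a) is clear, as $L$ has zero centre.

Assume (c). To prove (b), it suffices to find a tail $T$ and a nonzero $u\in\U(T)$ that kills $T$. Indeed, for nonzero $x\in T$ the element $ux$ is then nonzero and kills $L$.

Suppose first that $L$ is of loop or Cartan type. We use the standard polynomial
\[\St_N(x_1,\dots,x_N)=\sum_\sigma\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(N)},\]
as is done for the Witt algebra in \cite{Pet}. It is well known that for large $N$ its values act as zero in the adjoint representations of $\mf g\otimes\CC[t]$ and $\widehat W_m$. In the first case the action is $\CC[t]$-multilinear and alternating in the $x_i$. In the second, it is a sum of terms involving $N$ partial derivatives in all. A term survives alternation only if the pairs (coordinate, multi-index of derivatives) attached to the $x_i$ are distinct, which is impossible for $N>2m(m+1)$.

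It remains to see that $\St_{2r}$ has a nonzero value in $\U(T)$, for any tail $T$. Choose homogeneous $x_1,\dots,x_{2r}\in T$, each of degree more than twice that of the previous one, with $[x_{2i-1},x_{2i}]\neq0$ for all $i$. The nonzero brackets $[x_i,x_j]$ with $i<j$ have distinct degrees, so the Pfaffian of the matrix $([x_i,x_j])$ is a nonzero element of $\S^r(T)$. Up to the factor $r!$, it is the symbol of $\St_{2r}(x_1,\dots,x_{2r})$.

Suppose finally that $L$ is of Herstein type and of neither other type, so that $L$ is not geometric. Identify a tail $T$ with a tail of $[K,K]\subseteq B$, and choose homogeneous $x,y\in T$ with $[x,y]\neq0$. As $x^3\in K$, the commutator $[x^3,y]$, computed in $B$, is an element $z$ of $T$. Thus $[x^3,y]-z$ lies in the kernel of $\U(T)\to B$. It is nonzero, since its symbol is $3x^2[x,y]$, and the kernel contains no tail. Applying the last statement of Theorem~\ref{thm:main} to $T$ completes the proof.
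\end{proof}

\end{document}
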